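\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}

\title[The signature obstruction to aCM bundles]{A short proof of the signature obstruction to arithmetically Cohen--Macaulay bundles}
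\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anghel proved that if a smooth projective surface $Y$ in characteristic zero carries a nonzero arithmetically Cohen--Macaulay bundle $\cE$ for an ample base-point-free divisor $H$, then $H^2\ge K_Y^2-8\chi(\cO_Y)$. For semistable $\cE$ this follows from Bogomolov's inequality. We deduce the general case from one observation: if $\cE/\cF$ is torsion-free, then $h^0(\cE(tH))-\chi(\cF(tH))$ is a nondecreasing function of $t$. The proof uses no projection to $\PP^2$, no splitting theorem and no comparison of polygons. It needs only one nonzero section of $\cO_Y(H)$, so the theorem holds for every ample effective divisor.
\end{abstract}

\maketitle

\section*{Introduction}

The graded form of Hochster's small Cohen--Macaulay problem asks whether a finitely generated graded domain over a field has a graded maximal Cohen--Macaulay module. For the section ring of a polarized smooth surface $(Y,H)$, such a module gives a nonzero bundle $\cE$ with $H^1(Y,\cE(tH))=0$ for all $t$, called \emph{arithmetically Cohen--Macaulay} (aCM). Anghel \cite[Thm.~1.1]{An2} showed that in characteristic zero, for $H$ ample and base-point-free, such a bundle can exist only if
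\[
H^2\ \ge\ K_Y^2-8\chi(\cO_Y).
\]
Over $\CC$ the right side is the signature of $Y$. The inequality fails for suitable polarizations of Hirzebruch's Hesse surfaces, so the problem has a negative answer.

This note gives a shorter proof of Anghel's theorem. The semistable case is a Riemann--Roch computation, and the difficulty lies with unstable bundles. In \cite{An2} these are pushed forward along a finite map $Y\to\PP^2$. The direct image splits by Horrocks' theorem, and a majorization inequality relates its splitting type to the Harder--Narasimhan slopes of $\cE$; see also the survey \cite[\S5]{An3}. Anghel and Chindea have since recovered the theorem from lower bounds for $\sum_th^1(\cE(tH))$. One bound comes from comparing Boij--S\"oderberg and Harder--Narasimhan polygons on projective space \cite[Cor.~8.3]{AC1}. The other \cite[\S2]{AC2} keeps the projection and the majorization, and substitutes a cohomological estimate on the plane for Horrocks' theorem. Longer arguments exclude even ungraded modules over the completed cone \cite{Ch,OAI,AC2,AC3}.

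Our proof takes place on $Y$. We twist each Harder--Narasimhan factor $\cQ_i$ of $\cE$ by its own integer $t_i$, chosen to minimize $\chi(\cQ_i(t_iH))$. If the inequality failed, all these Euler characteristics would be negative, by the computation for the semistable case. But the slopes decrease, so $t_1\le t_2\le\cdots$, and the sum $\sum_i\chi(\cQ_i(t_iH))$ can then be regrouped into nonnegative terms. This last step needs one long exact sequence and multiplication by one section of $\cO_Y(H)$. In particular base-point-freeness is unnecessary, which settles for effective $H$ the question about ample polarizations left open in \cite[Rem.~2.8]{An2}. The ingredients taken from earlier work are identified in Remark~\ref{rem:provenance}.

The results are stated in Section~\ref{sec:statements}, and Section~\ref{sec:proofA} contains the whole proof of the main theorem. For completeness, Sections~\ref{sec:proofB} and~\ref{sec:example} derive the consequence for section rings and verify the example. Section~\ref{sec:remarks} records two by-products.

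\section{Statements}\label{sec:statements}

Let $Y$ be a smooth connected projective surface over an algebraically closed field $\bk$ of characteristic zero. Let $H$ be an ample divisor on $Y$ with $H^0(Y,\cO_Y(H))\ne0$; every ample base-point-free divisor qualifies. All sheaves are coherent. We write
\[
d:=H^2,\qquad \sigma:=K_Y^2-8\chi(\cO_Y),\qquad \cF(t):=\cF\otimes\cO_Y(tH),
\]
and call a torsion-free sheaf $\cE$ \emph{aCM} if $H^1(Y,\cE(t))=0$ for all $t\in\ZZ$.

\begin{theorem}\label{thm:A}
Suppose that some nonzero vector bundle on $Y$, or more generally some nonzero torsion-free sheaf, is aCM. Then $d\ge\sigma$.
\end{theorem}

Let $R=\bigoplus_{t\ge0}H^0(Y,\cO_Y(t))$. Let $S$ be $R$ itself or, if $H$ is very ample, possibly the subalgebra generated by $R_1$, which is the homogeneous coordinate ring of $Y$. Put $\fm=S_+$. By a \emph{graded maximal Cohen--Macaulay module} we mean a finitely generated graded $S$-module $M\ne0$ with $\depth_\fm M=3$.

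\begin{theorem}\label{thm:B}
If $d<\sigma$, then $S$ has no graded maximal Cohen--Macaulay module. Its punctured spectrum is smooth, and $\depth_\fm S$ equals $2$ if $S=R$ and $1$ if $S\ne R$.
\end{theorem}

\begin{corollary}\label{cor:C}
For $n\ge3$ the Hesse pair $(Y_n,H_n)$ of Section~\ref{sec:example} has no nonzero aCM bundle, and its section ring has no graded maximal Cohen--Macaulay module.
\end{corollary}

\begin{remark}[provenance]\label{rem:provenance}
For base-point-free $H$ these statements are due to Anghel \cite[Thms.~1.1, 1.3 and Cor.~1.4]{An2}, as is the plan of applying Bogomolov's inequality to the Harder--Narasimhan factors. Lemma~\ref{lem:ss} is his computation for the semistable case \cite[Rem.~2.8]{An2}; compare \cite[Prop.~2.1]{An1} for Ulrich bundles.

The closest precedent for our choice of twists is due to Chen \cite[Props.~3.3 and~4.1]{Ch}. By elementary transformations on a resolution of the cone, he moves all Harder--Narasimhan slopes into the interval of length $d$ centred at $K_Y\cdot H/2$, which is where the slopes of our sheaves $\cQ_i(t_i)$ lie. He then controls $h^0$ and $h^2$ by a Koszul estimate, assuming $K_Y\equiv4H$. Slope intervals are also used, on $\PP^2$, in \cite[Prop.~2.4]{AC2}. The contribution of this note is the inequality \eqref{eq:sum} and its derivation from Lemma~\ref{lem:mono}.
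\end{remark}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

Semistability refers to the slope $\mu(\cF)=c_1(\cF)\cdot H/\rk\cF$. Besides Riemann--Roch we use three classical facts, each valid for any ample $H$.
\begin{itemize}
\item \emph{The Harder--Narasimhan filtration} \cite[\S1.6]{HL}. A nonzero torsion-free sheaf $\cE$ has a filtration $0=\cE_0\subset\dots\subset\cE_\ell=\cE$ whose factors $\cQ_i=\cE_i/\cE_{i-1}$ are nonzero, torsion-free and semistable, with $\mu(\cQ_1)>\dots>\mu(\cQ_\ell)$.
\item \emph{Bogomolov's inequality} \cite[Thm.~3.4.1]{HL}. In characteristic zero, a semistable torsion-free sheaf $\cQ$ of rank $\rho$ has $\Delta(\cQ):=2\rho\,c_2(\cQ)-(\rho-1)c_1(\cQ)^2\ge0$.
\item \emph{The Hodge index theorem} \cite[Thm.~V.1.9]{Ha}. Every $\QQ$-divisor $\beta$ satisfies $\beta^2\le(\beta\cdot H)^2/d$.
\end{itemize}

\subsection*{The semistable estimate}

\begin{lemma}\label{lem:ss}
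Let $\cQ$ be a semistable torsion-free sheaf of rank $\rho>0$, and let $t$ be an integer with $|\mu(\cQ)+td-\tfrac12K_Y\cdot H|\le d/2$. Then $\chi(\cQ(t))\le\rho\,(d-\sigma)/8$.
\end{lemma}

\begin{proof}
Put $\beta=c_1(\cQ)/\rho+tH-K_Y/2$. Then $|\beta\cdot H|\le d/2$, so $\beta^2\le d/4$ by the Hodge index theorem. Riemann--Roch and Bogomolov's inequality give
\[
\frac{\chi(\cQ(t))}{\rho}
=\chi(\cO_Y)+\frac12\Bigl(\beta^2-\frac{K_Y^2}{4}\Bigr)-\frac{\Delta(\cQ)}{2\rho^2}
\le\frac{\beta^2}{2}-\frac{\sigma}{8}\le\frac{d-\sigma}{8}.\qedhere
\]
\end{proof}

\subsection*{Monotonicity}

\begin{lemma}\label{lem:mono}
Let $0\to\cF\to\cE\to\cG\to0$ be an exact sequence of torsion-free sheaves, possibly zero, with $\cE$ aCM. Then $h^0(\cE(t))-\chi(\cF(t))$ is a nondecreasing function of $t\in\ZZ$.
\end{lemma}

\begin{proof}
Since $H^1(\cE(t))=0$, the sequence
\[
0\to H^0(\cF(t))\to H^0(\cE(t))\to H^0(\cG(t))\to H^1(\cF(t))\to0
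\]
is exact. Counting dimensions,
\[
h^0(\cE(t))-\chi(\cF(t))=h^0(\cG(t))-h^2(\cF(t)).
\]
Now multiply by a nonzero section of $\cO_Y(H)$. The map $\cG(t)\to\cG(t+1)$ is injective, so $h^0(\cG(t))$ is nondecreasing. The map $\cF(t)\to\cF(t+1)$ is injective, and its cokernel, being supported on a curve, has no $H^2$. Hence this map is surjective on $H^2$, and $h^2(\cF(t))$ is nonincreasing.
\end{proof}

\subsection*{Conclusion}
Let $\cE\ne0$ be aCM, with Harder--Narasimhan filtration $\cE_\bullet$ and factors $\cQ_1,\dots,\cQ_\ell$. Let $t_i$ be the unique integer with
\[
-\frac d2\ \le\ \mu(\cQ_i)+t_id-\frac{K_Y\cdot H}{2}\ <\ \frac d2 .
\]
As the slopes decrease, $t_1\le\dots\le t_\ell$. For $0\le i\le\ell$ put
\[
u_i(t):=h^0(\cE(t))-\chi(\cE_i(t)).
\]
The quotient $\cE/\cE_i$ is torsion-free, being filtered by the $\cQ_j$ with $j>i$, so $u_i$ is nondecreasing by Lemma~\ref{lem:mono}. At the two ends, $u_0(t)=h^0(\cE(t))\ge0$ and $u_\ell(t)=-h^2(\cE(t))\le0$. Additivity of $\chi$ gives $\chi(\cQ_i(t))=u_{i-1}(t)-u_i(t)$, and therefore
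\begin{equation}\label{eq:sum}
\sum_{i=1}^{\ell}\chi(\cQ_i(t_i))
=u_0(t_1)+\sum_{i=1}^{\ell-1}\bigl(u_i(t_{i+1})-u_i(t_i)\bigr)-u_\ell(t_\ell)\ \ge\ 0 .
\end{equation}
By Lemma~\ref{lem:ss} the left side is at most $(d-\sigma)\rk(\cE)/8$. Hence $d\ge\sigma$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

This is the standard passage from modules to sheaves. Because Theorem~\ref{thm:A} covers torsion-free sheaves, local freeness need not be checked.

As $H$ is ample, $S$ is a finitely generated three-dimensional domain with $\Proj S=Y$, and $S_t=R_t$ for $t\gg0$. For a nonzero homogeneous $g\in\fm$, the open set $Y_g=\{g\ne0\}$ is affine and $S_g=R_g=\bigoplus_{t\in\ZZ}\Gamma(Y_g,\cO_Y(t))$ \cite[Lem.~II.5.14]{Ha}. Thus the punctured spectrum is a $\mathbb G_m$-bundle over $Y$, and is smooth. Moreover $(S_g)_t(S_g)_{-t}=(S_g)_0$. So if $M$ is a finitely generated graded module with associated sheaf $\cE$, then
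\[
(M_g)_t=(M_g)_0\otimes_{(S_g)_0}(S_g)_t=\Gamma(Y_g,\cE(t)).
\]
Comparing the \v Cech complex of $M$ on homogeneous generators of $\fm$ with that of $\bigoplus_t\cE(t)$ on the corresponding affine cover, we obtain
\begin{equation}\label{eq:lc}
H^1_\fm(M)\cong\operatorname{coker}\Bigl(M\to\bigoplus_{t\in\ZZ}H^0(\cE(t))\Bigr),\qquad
H^2_\fm(M)\cong\bigoplus_{t\in\ZZ}H^1(\cE(t)).
\end{equation}

Suppose that $M\ne0$ has depth $3$. Any associated prime $\mathfrak p$ of $M$ is homogeneous, so lies in $\fm$, and satisfies $\dim S/\mathfrak p\ge\depth_\fm M=3$ \cite[Prop.~1.2.13]{BH}. Hence $\mathfrak p=0$ and $M$ is torsion-free. The sheaf $\cE$ is then nonzero and torsion-free, and it is aCM by \eqref{eq:lc}. For $d<\sigma$ this contradicts Theorem~\ref{thm:A}.

Finally take $M=S$. We have $H^0_\fm(S)=0$ and $H^1_\fm(S)\cong R/S$, while $H^2_\fm(S)\ne0$ because $\cO_Y$ is not aCM. This gives the depth of $S$. \qed

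\section{The example}\label{sec:example}

The surfaces are those of Hirzebruch \cite{Hi}, and the polarization is that of \cite{An1}. We recall the computation of their invariants from \cite[\S4]{An2}; base-point-freeness no longer has to be verified. Here $\bk=\CC$.

The four singular members of the Hesse pencil of plane cubics are triangles. Their twelve lines meet in twelve double points and in nine quadruple points, the base points of the pencil. Let $Z$ be the blow-up of $\PP^2$ at the nine points, $L$ the pull-back of a line and $E$ the sum of the exceptional curves. The reduced total transform $B\sim12L-3E$ of the twelve lines has $21$ smooth rational components and $48$ nodes. Hirzebruch constructs a smooth connected surface $Y_n$ and a $(\ZZ/n)^{11}$-cover $f\colon Y_n\to Z$ branched exactly along $B$. The inertia groups have order $n$ at smooth points of $B$ and order $n^2$ at its nodes.

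Let $D$ be the sum of the strict transform of one triangle and the total transform of one of the twelve lines. Then $D\sim(3L-E)+L$, where $3L-E$ is nef because it is the fibre class of the pencil. So $D$ is positive on every nonexceptional curve. It has degree $1$ on each exceptional curve and $D^2=7$, hence it is ample by the Nakai--Moishezon criterion. Since $D$ is effective and supported on $B$, we have $f^*D=nH_n$ for an ample effective divisor $H_n$, with $H_n^2=7n^9$.

The Hurwitz formula gives $nK_{Y_n}\equiv f^*\bigl((9n-12)L-(2n-3)E\bigr)$. The complement of $B$, its smooth locus and its set of nodes have Euler numbers $18$, $-54$ and $48$. Therefore
\[
K_{Y_n}^2=(45n^2-108n+63)\,n^9,\qquad c_2(Y_n)=(18n^2-54n+48)\,n^9 .
\]
By Noether's formula, $\sigma(Y_n)=\tfrac13\bigl(K_{Y_n}^2-2c_2(Y_n)\bigr)=(3n^2-11)n^9$. This exceeds $7n^9$ for $n\ge3$, so Corollary~\ref{cor:C} follows from Theorems~\ref{thm:A} and~\ref{thm:B}. \qed

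\section{Remarks}\label{sec:remarks}

\begin{remark}[arbitrary torsion-free sheaves]
The same argument proves, for every nonzero torsion-free $\cE$,
\[
\sum_{t\in\ZZ}h^1(\cE(t))\ \ge\ \frac{\sigma-d}{8}\,\rk\cE .
\]
For base-point-free $H$ this bound is in \cite[Thm.~1.1]{AC2}, and \cite[Cor.~8.3]{AC1} gives a larger constant. Keep $\cE_i$ and $t_i$ as in Section~\ref{sec:proofA}, but define $u_i(t)=h^0((\cE/\cE_i)(t))-h^2(\cE_i(t))$. These functions are still nondecreasing, and $u_0\ge0\ge u_\ell$. Let $m_i(t)$ be the rank of the map $H^1(\cE_i(t))\to H^1(\cE(t))$, so that $0=m_0(t)\le\dots\le m_\ell(t)=h^1(\cE(t))$. The long exact sequence gives $\chi(\cE_i(t))=h^0(\cE(t))-u_i(t)-m_i(t)$. Regrouping as in \eqref{eq:sum}, we find
\[
\sum_i\chi(\cQ_i(t_i))\ \ge\ -\sum_i\bigl(m_i(t_i)-m_{i-1}(t_i)\bigr)\ \ge\ -\sum_th^1(\cE(t)),
\]
and Lemma~\ref{lem:ss} yields the bound.
\end{remark}

\begin{remark}[polarizations with base points]
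The weaker hypothesis on $H$ admits examples of degree one. The divisor $H=3H_5$ on $Y_5$ is very ample, because $H_5$ is \cite[Thm.~1.2]{An1}. It has $d=63\cdot5^9$, while $\sigma=64\cdot5^9$. Choose a Lefschetz pencil in $|H|$: it has $d$ transversal base points, and each member is smooth or has a single node. A reducible member would be $C_1+C_2$ with $C_1\cdot C_2=1$. Then $C_j^2=H\cdot C_j-1\ge2$ for $j=1,2$, contrary to the Hodge index theorem. So all members are irreducible.

Let $Y'$ be the blow-up of $d-1$ of the base points, and $H'$ the strict transform of a member. Then $H'^2=1$, and $H'$ moves in a pencil of irreducible curves covering $Y'$, so it is ample by the Nakai--Moishezon criterion. Since $\sigma(Y')=\sigma-(d-1)=5^9+1$, Theorem~\ref{thm:A} shows that $(Y',H')$ has no nonzero aCM bundle. The system $|H'|$ has a base point, for otherwise it would give a finite morphism $Y'\to\PP^2$ of degree one, that is, an isomorphism.

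Our argument does not decide whether Theorem~\ref{thm:A} holds for ample divisors with no nonzero section.
\end{remark}

\end{document}
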